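\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rmk}[lemma]{Remark}
\newtheorem*{assum*}{Assumptions}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\begin{document}

\title{The trimmed Anderson model: short proofs of localisation
and of its breakup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Elgart and Sodin showed that localisation may fail at arbitrarily strong
disorder when the random potential occupies only a part of the lattice.
We give a short proof of this theorem, and of their two criteria for
localisation. Their Wegner-type estimates and the decoupling inequality are
replaced by an average over the potential at one site. We also show that the
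spectral gap hypothesis in their theorem can be dropped.
\end{abstract}

\section{Introduction}

This note concerns the $\Gamma$-trimmed random Schr\"odinger operator
$H=H(g)=-\Delta+V_0+gV$ on $\ell^2(\Z^d)$, that is,
\[
[H(g)\psi](x)=\sum_{y\sim x}(\psi(x)-\psi(y))+(V_0(x)+gV(x))\psi(x)~.
\]
The potential $V_0$ is real and non-random. The potential $V$ vanishes outside
a set $\Gamma\subset\Z^d$, and its values on $\Gamma$ are independent real
random variables with a common law $\mu$.

For $\Gamma=\Z^d$ and regular $\mu$, strong disorder localises the entire
spectrum; see Aizenman and Molchanov \cite{AM}. For smaller $\Gamma$,
localisation near the bottom of the spectrum is due to Rojas-Molina \cite{RM}
and to Elgart and Klein \cite{EK}. Elgart and Sodin \cite{ES} studied the
remaining energies. They found two sufficient conditions for localisation
(Theorems~\ref{t:1} and \ref{t:2} below), and a condition under which it breaks
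down for every $g$ (Theorem~\ref{t:3}). Our main purpose is a simple proof of
the last result. The same tools give the first two, so we prove all three, in
the setting of \cite{ES}:

\begin{assum*}\hfill
\begin{enumerate}
\item[{\bf Inv)}] $\Gamma$ and $V_0$ are periodic with respect to a subgroup
of $\Z^d$ of finite index.
\item[{\bf Reg1)}] There are $C,\alpha>0$ such that
$\mu[t-\epsilon,t+\epsilon]\le C\epsilon^\alpha$ for all $t\in\R$ and
$\epsilon>0$.
\item[{\bf Reg2)}] There is $q>0$ such that $\int|t|^q\,d\mu(t)<\infty$.
\end{enumerate}
\end{assum*}

\subsection{Anderson localisation}

Write $G_z[A]=(A-z)^{-1}$, and let $\|\cdot\|$ be the $\ell^1$ norm on $\Z^d$.
Localisation at an energy $\lambda\in\R$ is understood as the bound
\begin{equation}\label{eq:fm}
\sup_{\epsilon>0}\,\sup_{x\in\Z^d}\,\sum_{y\in\Z^d}
\E|G_{\lambda+i\epsilon}[H](x,y)|^s\,e^{\eta\|x-y\|}<\infty
\quad\text{for some $\eta>0$,}
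\end{equation}
with an exponent $s\in(0,1)$. Let $H_\Gamma$ be the restriction of $H$ to
$\Gamma^c$; it depends neither on $g$ nor on $V$.

\begin{thm}[Elgart--Sodin]\label{t:1}
Under the Assumptions, for each $\lambda\notin\sigma(H_\Gamma)$ there are
$s\in(0,1)$ and $g_0>0$ such that \eqref{eq:fm} holds whenever $g\ge g_0$.
\end{thm}

\begin{thm}[Elgart--Sodin]\label{t:2}
Under the Assumptions, suppose that the connected components of $\Gamma^c$ are
finite and lie at distance at least $3$ from one another. Then there are
$s\in(0,1)$ and $g_0>0$ such that \eqref{eq:fm} holds at every $\lambda\in\R$
whenever $g\ge g_0$.
\end{thm}

These are proved in Section~\ref{s:loc} by the fractional moment method of
\cite{AM}. We avoid decoupling by deleting sites from the lattice, a device
known for the usual Anderson model; see Hundertmark \cite{Hun} and Schenker
\cite{Sch}. In Theorem~\ref{t:2}, the sites of $\Gamma^c$ are reached by solving
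the equation in a coordinate direction, as in \cite{BK} and \cite[\S3.1]{ES}.
We do this for the Green function rather than for eigenfunctions in a box, which
makes the first Wegner estimate of \cite{ES} unnecessary. Localisation outside
$\sigma(H_\Gamma)$ was also studied by Kirsch and Krishna \cite{KK}.

\subsection{Anomalous localisation}

Fix $x\in\Z^d$ and $\lambda\in\R$. Let $B(x,R)=\{y:\|y-x\|\le R\}$, and set
\[
\mathcal M_p(\epsilon)=\sum_{y\in\Z^d}\epsilon^2\,
\E|G_{\lambda+i\epsilon}[H](x,y)|^2\,\|x-y\|^p~.
\]

\begin{thm}[Elgart--Sodin]\label{t:3}
Let the Assumptions hold, and let $g>0$. Suppose that there are constants
$K,\kappa>0$, radii $R_n\to\infty$ and finite sets $B_n\subset\Z^d$ with the
following properties, in which $H_n(0)$ is the restriction of $H(0)$ to $B_n$
and $\Pi_n$ is the orthogonal projection onto $\ker(H_n(0)-\lambda)$:
\begin{enumerate}
\item $B(x,R_n)\subset B_n\subset B(x,R_n^K)$ and $R_n<R_{n+1}<R_n^K$;
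\item $|\Pi_n(x,y)|\ge R_n^{-K}$ for some $y\in B_n$ with
$\|x-y\|\ge R_n^\kappa$;
\item the functions in the range of $\Pi_n$ vanish on $\Gamma$;
\item $\dist\big(\lambda,\sigma(H_n(0))\setminus\{\lambda\}\big)\ge R_n^{-K}$.
\end{enumerate}
Then $\lim_{\epsilon\to+0}\mathcal M_p(\epsilon)=\infty$ for all sufficiently
large $p$.
\end{thm}

\begin{rmk}
The statement in \cite{ES} also requires that the sets $B_n$ be connected and
that the components of $\Gamma^c$ be finite. Our proof uses neither of these,
nor {\bf Inv)}. The condition $R_n\to\infty$, automatic for integer radii, is
implicit in \cite{ES}.
\end{rmk}

The proof in \cite{ES} rests on a second Wegner estimate, which counts the
eigenvalues near $\lambda$ of the random operator on $B_n$, in excess of the
deterministic ones. This is converted into a moment bound for a reduced
resolvent, and the Green functions in finite and infinite volume are then
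compared.

Our proof, in Section~\ref{s:anom}, uses no information on the spectrum or the
resolvent of a random operator in finite volume. We look at the single vector
$\phi=-i\epsilon G_{\lambda+i\epsilon}[H]\delta_x$. Averaging over one site at a
time shows that $V\phi$ is small, so $\phi$ almost solves the
\emph{non-random} equation $H(0)\phi=\lambda\phi$. If $\phi$ were negligible far
from $x$, it would therefore be close to $\Pi_n\delta_x$, and this is excluded
by condition~2.

Apart from \cite{ES}, the closest work is that of Hislop, Kirsch and Krishna
\cite{HKK}. They pair the Green function with a solution of the eigenvalue
equation, as we do in \eqref{eq:along} and \eqref{eq:pair}. At one energy, their
deterministic estimate \cite[Theorem~4.3]{HKK} bounds a quantity such as
$\mathcal M_p(\epsilon)$ from below by a constant at best; growth of the
transport moments is obtained by integrating over a set of energies of positive
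measure. For a one-dimensional trimmed model of period two, the exact transport
exponents were recently found by Nakano and Xia \cite{NX}.

\subsection{Other topics}

For periodic $V_0$, the same approach dispenses with the gap condition~4. The
next result is proved in Section~\ref{s:gap} and is not used elsewhere.

\begin{thm}\label{t:4}
Let the Assumptions hold, let $g>0$, and let $R_n\to\infty$ satisfy
$R_n<R_{n+1}<R_n^K$. Suppose that there are unit vectors
$\psi_n\in\ell^2(\Z^d)$, vanishing on $\Gamma$, such that
$H(0)\psi_n=\lambda\psi_n$ on $B(x,R_n)$ and $|\psi_n(x)|\ge R_n^{-K}$. Then the
conclusion of Theorem~\ref{t:3} holds.
\end{thm}

Conditions 1--3 of Theorem~\ref{t:3} provide such vectors: normalise
$\Pi_n\delta_x$. So does, after truncation, any polynomially bounded solution of
$H(0)\psi=\lambda\psi$ which vanishes on $\Gamma$ but not at $x$.

\section{Preliminaries}

\subsection{Notation}

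Throughout, $z=\lambda+i\epsilon$ with $\epsilon>0$, and
\[
s=\tfrac12\min(\alpha,q,1)~.
\]
The restriction of $H$ to $\Lambda\subset\Z^d$ is $P_\Lambda HP_\Lambda^*$,
where $P_\Lambda$ is the coordinate projection. We write $G_\Lambda(x,y)$ for
its Green function at $z$, extended by zero to $\Z^d\times\Z^d$, and
$G=G_{\Z^d}$. Since $H$ is real, $G_\Lambda(x,y)=G_\Lambda(y,x)$. The boundary
$\partial S$ of a set $S$ consists of the pairs $(u,u')$ with
$S\ni u\sim u'\notin S$. The $\ell^2$ norm is denoted by $\|\cdot\|_2$. Positive
constants $C,c$ may differ between occurrences, but never depend on $\epsilon$
or $n$.

\subsection{Properties of the resolvent}

The resolvent identity for the removal of the edges of $\partial S$ gives, for
all $x$ and all $y\notin S$,
\begin{equation}\label{eq:res}
G_\Lambda(x,y)=G_{\Lambda\setminus S}(x,y)
+\sum_{(u,u')\in\partial S}G_\Lambda(x,u)\,G_{\Lambda\setminus S}(u',y)~.
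\end{equation}
The first term vanishes if $x\in S$, and $G_{\Lambda\setminus S}$ does not
depend on $V|_S$. Next, $G-G^*=2i\epsilon\,GG^*$ gives the Ward identity
\begin{equation}\label{eq:ward}
\epsilon\sum_{w}|G(v,w)|^2=\operatorname{Im}G(v,v)~.
\end{equation}

In Section~\ref{s:loc} only, we need the Combes--Thomas estimate (\cite{CT};
see \cite[Chapter~10]{AW}). If $A$ is the restriction of $-\Delta+U$ to a subset
of $\Z^d$, with $U$ real, and $\dist(z,\sigma(A))\ge\delta>0$, then
\begin{equation}\label{eq:ct}
|G_z[A](x,y)|\le Ce^{-c\|x-y\|}~,
\end{equation}
where $C$ and $c$ depend only on $d$ and $\delta$.

\subsection{Fractional moments}

The following bound is standard \cite{AM}; we include its proof. Only the case
$x=y$ is needed for Theorems~\ref{t:1}, \ref{t:3} and \ref{t:4}.

\begin{lemma}\label{l:one}
Let $x,y\in\Gamma$, and let $\E_{x,y}$ denote the average over $V(x)$ and $V(y)$
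alone. Then $\E_{x,y}|G_\Lambda(x,y)|^s\le C_0g^{-s}$ for every $\Lambda$, where
$C_0$ depends only on $\mu$ and $s$.
\end{lemma}

\begin{proof}
We may assume that $x,y\in\Lambda$. The rank-one perturbation formula gives
$gG_\Lambda(x,x)=(V(x)-\zeta)^{-1}$, where $\zeta\in\mathbb C$ does not depend
on $V(x)$. By {\bf Reg1)}, the modulus of this quantity exceeds $t$ with
conditional probability at most $Ct^{-\alpha}$. As $s<\alpha$, the case $x=y$
follows.

For $x\ne y$, put $\Lambda'=\Lambda\setminus\{x\}$ and
$a=\sum_{u\sim x}G_{\Lambda'}(u,y)$. By \eqref{eq:res},
$G_\Lambda(x,y)=G_\Lambda(x,x)\,a$ and
$G_\Lambda(y,y)-G_{\Lambda'}(y,y)=G_\Lambda(y,x)\,a$. Hence
\[
G_\Lambda(x,y)^2=G_\Lambda(x,x)\big(G_\Lambda(y,y)-G_{\Lambda'}(y,y)\big)~.
\]
Thus $|G_\Lambda(x,y)|^s\le|G_\Lambda(x,x)|^s+|G_\Lambda(y,y)|^s
+|G_{\Lambda'}(y,y)|^s$, and the first case applies to each term.
\end{proof}

\section{Localisation}\label{s:loc}

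\subsection{Energies outside $\sigma(H_\Gamma)$}

\begin{proof}[Proof of Theorem~\ref{t:1}]
Let $g\ge1$, fix $y$, and set
\[
f(x)=\sup_{\Lambda\supset\Gamma^c}\E|G_\Lambda(x,y)|^s\le\epsilon^{-s}~.
\]
The constants below do not depend on $g$ or $y$. For $v\in\Gamma$, apply
\eqref{eq:res} with $S=\{v\}$ (unless $v=y$), and average over $V(v)$ first.
Lemma~\ref{l:one} gives
\begin{equation}\label{eq:on}
f(v)\le C_0g^{-s}\Big(\delta_y(v)+\sum_{w\sim v}f(w)\Big)~.
\end{equation}
For $x\notin\Gamma$, apply \eqref{eq:res} with $S=\Gamma$ to $G_\Lambda(y,x)$.
Here $G_{\Lambda\setminus\Gamma}=G_z[H_\Gamma]$ obeys \eqref{eq:ct}, so for some
$\eta>0$
\begin{equation}\label{eq:off}
f(x)\le Ce^{-2\eta\|x-y\|}+C\sum_{v\in\Gamma}e^{-2\eta\|x-v\|}f(v)~.
\end{equation}
This holds trivially for $x\in\Gamma$ as well. Substituting \eqref{eq:on} into
\eqref{eq:off}, we get $f\le C_1h+Tf$, where
\[
h(x)=e^{-\eta\|x-y\|}~,\qquad
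(Tf)(x)=C_1g^{-s}\sum_we^{-2\eta\|x-w\|}f(w)~.
\]
If $g^s\ge2C_1\sum_we^{-\eta\|w\|}$, then $T1\le1/2$ and $Th\le h/2$. Iteration
yields $f\le2C_1h+2^{-k}\epsilon^{-s}$ for every $k$. Hence $f\le2C_1h$, which
implies \eqref{eq:fm}.
\end{proof}

\subsection{Doubly insulated components}

\begin{proof}[Proof of Theorem~\ref{t:2}]
By periodicity, the diameters of the components of $\Gamma^c$ are bounded by
some $D$. Put $L=D+3$. We first consider the sites of $\Gamma$, and set
\[
F(r)=\sup\big\{\E|G_\Lambda(x,y)|^s:\ \Lambda\subset\Z^d,\ x,y\in\Gamma,\
\|x-y\|\ge r\big\}~.
\]
If $x\in\Gamma$ is adjacent to a component of $\Gamma^c$, let $S$ consist of
that component and all its neighbours; otherwise let $S=\{x\}$. Since distinct
components are at distance at least $3$, both ends of every edge of $\partial S$
lie in $\Gamma$. Also, $S\subset B(x,L-1)$, so $\#\partial S\le N$ for some
$N=N(d,L)\ge1$. Use \eqref{eq:res}, and in each term average first over $V(x)$
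and $V(u)$. By Lemma~\ref{l:one},
\[
F(r+L)\le NC_0g^{-s}F(r)\quad(r\ge0)~,\qquad F(0)\le C_0g^{-s}~.
\]
Therefore $F(r)\le2^{-r/L}$ for all $g\ge g_0=(2NC_0)^{1/s}$ and all $z$.

Now let $x,y$ be arbitrary; constants may from here on depend on $g$ and
$\lambda$. In view of \eqref{eq:ct}, we may assume that $\epsilon\le1$. If
$x\notin\Gamma$, the equation $(H-z)G(\cdot,y)=\delta_y$ at the site $x'=x+e_1$
reads
\[
G(x,y)=\big(2d+V_0(x')+gV(x')-z\big)G(x',y)
-\sum_{v\sim x',\,v\ne x}G(v,y)-\delta_y(x')~.
\]
The sites $x'$ and $v$ have a larger first coordinate than $x$. They are within
distance $2$ of $x$, so each lies in $\Gamma$ or in the component of $x$. Expand
the terms of the latter kind in the same way, and leave the others untouched.
This stops after at most $D+1$ rounds. With $W=1+|V|$, the result is
\[
|G(x,y)|\le C\,\mathbf 1_{\|x-y\|\le L}
+C\sum_{v\in\Gamma\cap B(x,L)}W(v)\,|G(v,y)|~,
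\]
which is trivially true for $x\in\Gamma$ too. Apply this bound again to
$G(v,y)=G(y,v)$, and take moments of order $s/2$:
\[
\E|G(x,y)|^{s/2}\le C\,\mathbf 1_{\|x-y\|\le2L}
+C\sum_{\substack{v\in\Gamma\cap B(x,L)\\ w\in\Gamma\cap B(y,L)}}
\E\big(W(v)W(w)|G(v,w)|\big)^{s/2}~.
\]
By the Cauchy--Schwarz inequality and {\bf Reg2)} (recall that $2s\le q$), each
summand is at most $CF(\|v-w\|)^{1/2}$. Thus
$\E|G(x,y)|^{s/2}\le C\,2^{-\|x-y\|/(2L)}$, and \eqref{eq:fm} holds with the
exponent $s/2$.
\end{proof}

\section{Anomalous localisation}\label{s:anom}

\begin{proof}[Proof of Theorem~\ref{t:3}]
We may assume that $\kappa\le1$, $\epsilon\le1$ and $R_n\ge1$. The index $n$
will be chosen in Step~3; abbreviate $R=R_n$, $B=B_n$, $\Pi=\Pi_n$. The vector
$\phi=-i\epsilon G\delta_x$ satisfies
\begin{equation}\label{eq:phi}
(H-\lambda)\phi=i\epsilon(\phi-\delta_x)~,\qquad\|\phi\|_2\le1~.
\end{equation}
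Let $\phi_B=P_B\phi$, and let
\[
\tau=\Big(\sum_{\|v-x\|\ge R^\kappa}|\phi(v)|^2\Big)^{1/2}~.
\]
Since $\mathcal M_p(\epsilon)\ge R^{\kappa p}\,\E\tau^2$, our task is to bound
$\tau$ from below.

\medskip\noindent
\emph{Step 1: $V\phi$ is small.} By \eqref{eq:ward},
$|\phi(v)|^2\le\epsilon|G(v,v)|$. For $v\in\Gamma$, the Cauchy--Schwarz
inequality, {\bf Reg2)} and Lemma~\ref{l:one} give
\[
\E|V(v)\phi(v)|^s\le\big(\E|V(v)|^{2s}\big)^{1/2}
\big(\epsilon^s\,\E|G(v,v)|^s\big)^{1/2}\le C\epsilon^{s/2}~.
\]
Summing over the at most $CR^{Kd}$ sites of $B\cap\Gamma$, we obtain
\begin{equation}\label{eq:small}
\E\|V\phi_B\|_2^s\le CR^{Kd}\epsilon^{s/2}~.
\end{equation}

\medskip\noindent
\emph{Step 2: a deterministic inequality.} Restricted to $B$, equation
\eqref{eq:phi} becomes
\begin{equation}\label{eq:box}
(H_n(0)-\lambda)\phi_B=i\epsilon(\phi_B-\delta_x)-gV\phi_B+b~,
\end{equation}
where $b(u)=\sum_{u'\sim u,\,u'\notin B}\phi(u')$. As $B\supset B(x,R)$, we have
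$\|b\|_2\le2d\tau$. Apply $\Pi$ to \eqref{eq:box}. The left-hand side is
annihilated, and $\Pi V=(V\Pi)^*=0$ by condition~3, so
\begin{equation}\label{eq:along}
\|\Pi\phi_B-\Pi\delta_x\|_2\le2d\tau/\epsilon~.
\end{equation}
On the other hand, condition~4 and \eqref{eq:box} give
\begin{equation}\label{eq:across}
\|\phi_B-\Pi\phi_B\|_2\le R^K\|(H_n(0)-\lambda)\phi_B\|_2
\le R^K\big(2\epsilon+g\|V\phi_B\|_2+2d\tau\big)~.
\end{equation}
At the site $y$ of condition~2 we have $|\phi(y)|\le\tau$, whence
\[
R^{-K}\le|(\Pi\delta_x)(y)|
\le\tau+\|\phi_B-\Pi\phi_B\|_2+\|\Pi\phi_B-\Pi\delta_x\|_2~.
\]
Insert \eqref{eq:along} and \eqref{eq:across}, and divide by $R^K$:
\begin{equation}\label{eq:key}
R^{-2K}\le C\big(\|V\phi_B\|_2+\epsilon+\tau/\epsilon\big)~.
\end{equation}

\medskip\noindent
\emph{Step 3: the choice of scale.} Take moments of order $s$ in
\eqref{eq:key}. By \eqref{eq:small},
\[
R^{-2Ks}\le CR^{Kd}\epsilon^{s/2}+C\epsilon^{-s}\,\E\tau^s~.
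\]
Let $A=2K(d+2)/s$, and for small $\epsilon$ choose $n$ so that
$R_n^A\le1/\epsilon<R_{n+1}^A$. By condition~1,
$R^{-KA}\le\epsilon\le R^{-A}$; in particular, $R\to\infty$ as
$\epsilon\to+0$. The first term on the right is at most
$CR^{-2K}=o(R^{-2Ks})$. Hence $\E\tau^s\ge c\,\epsilon^sR^{-2Ks}$ for all small
$\epsilon$, and by Jensen's inequality
\[
\mathcal M_p(\epsilon)\ge R^{\kappa p}\,(\E\tau^s)^{2/s}
\ge c\,\epsilon^2R^{\kappa p-4K}\ge c\,R^{\kappa p-2K(A+2)}~.
\]
This tends to infinity for every $p>2K(A+2)/\kappa$.
\end{proof}

\section{Removal of the gap condition}\label{s:gap}

We replace the gap by the H\"older continuity of the spectral measures of
$H(0)$. Continuity properties of the unperturbed operator were used in a similar
way by Combes, Hislop and Klopp \cite{CHK}. The lemma below is a standard
consequence of Floquet theory; $\mathbf P_\delta$ denotes the spectral
projection of $H(0)$ onto $[\lambda-\delta,\lambda+\delta]$.

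\begin{lemma}\label{l:floquet}
Under {\bf Inv)}, there are $C,\beta>0$ such that
$\|\mathbf P_\delta\delta_x\|_2\le C\delta^\beta$ for all $\delta>0$.
\end{lemma}

\begin{proof}
Choose $\ell$ so that $V_0$ is $\ell\Z^d$-periodic, and put $N=\ell^d$. Let
$S_1,\dots,S_d$ be the coordinate shifts on $\ell^2((\Z/\ell\Z)^d)$, and let
\[
h(k)=2d+V_0-\sum_{j=1}^d\big(e^{ik_j}S_j+e^{-ik_j}S_j^{-1}\big)~,
\qquad k\in[0,2\pi)^d~.
\]
The spectral measure of $H(0)$ at $x$ is the average over $k$ of that of $h(k)$
at $x\bmod\ell$, as one sees by expanding their moments in closed walks. So
$\|\mathbf P_\delta\delta_x\|_2^2$ is at most the normalised measure of the set
of $k$ with $\dist(\lambda,\sigma(h(k)))\le\delta$. On this set,
$|\det(h(k)-\lambda)|\le C\delta$. For fixed $k_2,\dots,k_d$, the function
$e^{iNk_1}\det(h(k)-\lambda)$ is a polynomial in $e^{ik_1}$ of degree $2N$, with
leading coefficient $\det(-S_1)=\pm1$. Thus $e^{ik_1}$ lies within
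$(C\delta)^{1/(2N)}$ of one of its $2N$ roots, and the lemma follows with
$\beta=1/(4N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:4}]
Use the notation of Section~\ref{s:anom} with $B=B(x,R)$ and $\kappa=1/2$, and
extend $\phi_B$ by zero. Step~1 is unchanged. For large $R$, both ends of every
edge of $\partial B$ are at distance at least $R^{1/2}$ from $x$, so
\eqref{eq:phi} gives
\[
\rho:=\|(H(0)-\lambda)\phi_B\|_2\le2\epsilon+g\|V\phi_B\|_2+C\tau~.
\]
By \eqref{eq:ward} and Lemma~\ref{l:floquet}, for every $\delta>0$
\[
\|\phi\|_2^2\le|\phi(x)|
\le\|\mathbf P_\delta\delta_x\|_2+\|(1-\mathbf P_\delta)\phi_B\|_2
\le C\delta^\beta+\rho/\delta~.
\]
Optimising over $\delta$, we get $\|\phi\|_2^{2m}\le C\rho$, where
$m=1+1/\beta$.

Next, the vector $(H-\lambda)\psi_n=(H(0)-\lambda)\psi_n$ vanishes on $B$ and
has norm at most $C$. Pairing \eqref{eq:phi} with $\psi_n$ therefore gives
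\begin{equation}\label{eq:pair}
R^{-K}\le|\psi_n(x)|\le\|\phi\|_2+C\tau/\epsilon~.
\end{equation}
One of the two terms on the right is at least $R^{-K}/2$. In either case,
\eqref{eq:key} holds with $mK$ in place of $K$. Step~3, with the same
replacement, completes the proof.
\end{proof}

\end{document}
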